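\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, bm, enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ATEM}{\mathrm{ATEM}}
\newcommand{\DID}{\mathrm{DID}}
\newcommand{\PRE}{\mathrm{PRE}}
\newcommand{\CO}{C^{\mathrm{O}}}
\newcommand{\CS}{C^{\mathrm{S}}}
\newcommand{\CN}{C^{\mathrm{N}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Mirror Trends: Difference-in-Differences with \\ General Treatment Patterns and Dynamic Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
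We study difference-in-differences when units move into and out of treatment in response to unobserved, serially correlated shocks, so that parallel trends fails. If the shocks are time reversible and the choice rule does not depend on calendar time, trends remain parallel between periods that are mirror images of each other. This condition is strictly weaker than parallel trends. It identifies event study effects in short panels through a doubly robust estimand, with unrestricted carryover and without instruments or completeness conditions. We then determine exactly which effective treatments have identified effects in this model. Without state dependence in choices, all summaries of the participation path do. With first-order state dependence, only those built from the starting dates of spells do, and with longer memory, only those built from the first treatment date. Finally, given enough pre-treatment periods, the mirror condition makes parallel pre-trends necessary and sufficient for parallel trends across cohorts.
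\end{abstract}

\section{Introduction} \label{sec:intro}

Difference-in-differences (DiD) methods now accommodate treatments that are non-binary, switch on and off, and have lasting effects (cf.\ de Chaisemartin and D'Haultf{\oe}uille, 2022). In particular, Yanagi (2023) summarizes the treatment path by an \textit{effective treatment} in the sense of Manski (2013), and identifies the average treatment effect for movers (ATEM). The price of this generality is that untreated trends must be parallel across all treatment paths.

That condition is hardest to defend in the applications that motivate these methods, because a treatment usually changes when the circumstances of the unit change. Workers enter training after a fall in earnings (Ashenfelter and Card, 1985), and they may leave and return later. Selection of this kind, including optimal stopping, violates parallel trends outside special cases (Ghanem, Sant'Anna, and W\"uthrich, 2022; Marx, Tamer, and Tang, 2024). Nor does a pre-trends test settle the matter, since it examines only a necessary condition.

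We consider a model in which a treatment becomes available at a known date. Units then choose it repeatedly on the basis of fixed effects and time-varying unobservables of arbitrary dimension. We require the unobservables to be stationary and time reversible, and the choice rule to be free of calendar time. Time effects in the outcome, effect heterogeneity, and carryover are unrestricted. We obtain three main results.

First, the model implies what we call \textit{mirror trends}. Whether a unit has been treated by period $s$ does not depend on the order in which its first $s$ opportunities arrived. Reversing time therefore leaves this event unchanged while exchanging a later period with an earlier one, and trends are parallel between those two periods. Mirror trends is a subset of the usual parallel trends restrictions, yet it identifies every event study ATEM for which the mirror periods are in the sample. The estimand is a standard DiD estimand minus an explicit pre-trend statistic. It remains valid when parallel trends holds, and it has a doubly robust form.

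Second, we characterize the effective treatments whose effects are identified in the model, for any length of the pre-treatment sample. The answer depends only on how many past treatments enter the choice rule. With none, any summary of the participation path can be used. With one, the identified summaries are exactly those built from the dates on which treatment spells begin. With two or more, they are exactly those built from the first treatment date. The negative parts of this result apply to all estimators. Thus the form of selection dictates the choice of effective treatment, which the parallel trends analysis leaves to the researcher.

Third, under mirror trends and with enough pre-treatment periods, parallel pre-trends are sufficient as well as necessary for parallel trends across treatment cohorts. Mirror trends itself has testable implications.

\bigskip

The closest earlier idea is symmetric differencing, which compares periods equally far before and after a \textit{single} enrollment decision. It goes back to Heckman (1978) and is studied by Ashenfelter and Card (1985), Heckman and Robb (1985), and Chab\'e-Ferret (2015). Ghanem et al.\ (2022) give a related two-period condition based on exchangeable shocks and symmetric selection. With repeated decisions, differencing symmetrically around each cohort's entry date is biased (Section \ref{sec:illustration}), because the cohort is also selected by its earlier decisions to wait. Our contribution is to reflect whole decision windows, to express groups of movers as signed sums of events that survive this reflection, and to show that nothing more is identified once choices are state dependent.

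Several recent studies also allow dynamic selection. Zhang (2026) and Wang and Xu (2026) handle selection on fixed unobservables and observed lagged outcomes using long pre-treatment histories. Dukes, Shahn, Robins, and Rotnitzky (2026) adjust for observed time-varying covariates. These methods do not cover time-varying confounders that are unobserved. Measurement approaches can cover them, but rely on completeness conditions (Hu and Shum, 2012; Deaner, 2018; see also Ishimaru, 2026). Rambachan and Roth (2023) obtain bounds by restricting post-treatment violations in terms of pre-trends. We obtain point identification and root-$N$ inference in a short panel without solving an inverse problem. In exchange we assume a symmetry that these studies do not, so the models are not nested. Our estimator builds on Sant'Anna and Zhao (2020), Callaway and Sant'Anna (2021), and Chernozhukov et al.\ (2018).

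\bigskip

Section \ref{sec:setup} describes the setup, and Section \ref{sec:identification} contains the identification results. Sections \ref{sec:estimation} and \ref{sec:testable} treat estimation and pre-trends. Section \ref{sec:illustration} works through an analytic example. All proofs are in the appendices.

\section{Setup and Effective Treatment} \label{sec:setup}

For each of $N$ units we observe covariates $X$ and, in periods $r = -L, \dots, T$, an outcome $Y_r$ and a treatment $D_r$. We omit the unit index until Section \ref{sec:estimation}. The treatment may be discrete, continuous, or multidimensional, and $D_r = 0$ means no treatment. It becomes available in period 1, so $D_r = 0$ for all units when $r \le 0$. Let $B_r = \bm{1}\{D_r \neq 0\}$ indicate participation, and write $\bm{B}_r = (B_1, \dots, B_r)$ and $\bm{D}_r = (D_1, \dots, D_r)$. The first treatment date is $G = \min\{r \le T : B_r = 1\}$, with $G = \infty$ if there is none.

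Potential outcomes may depend on the treatment path in any way consistent with Assumption \ref{as:basic} below. We write $Y_r(0)$ for the outcome under the path of no treatment. All observed and untreated outcomes have finite second moments.

Fix a period $t \in \{1, \dots, T\}$. An effective treatment is a summary $E_t$ of $\bm{B}_t$ that equals zero for untreated units, and the \textit{movers} are the units with a given nonzero value of $E_t$. Their indicator is $M = \varphi(\bm{B}_t)$, where $\varphi: \{0,1\}^t \to \{0,1\}$ and $\varphi(0) = 0$. The \textit{stayers} have $S = \bm{1}\{\bm{B}_t = 0\}$ equal to one. Following Yanagi (2023), the target is
\[
\ATEM = \bE[Y_t - Y_t(0) \mid M = 1].
\]
This is an average of individual effects of the realized paths, whether or not outcomes depend on the path only through $E_t$.

\begin{assumption}[No anticipation and overlap] \label{as:basic}
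(i) $Y_r = Y_r(0)$ whenever $G > r$. (ii) $\bE[M] > 0$, and $\bP(G = \infty \mid X) \ge \varepsilon$ a.s.\ for some $\varepsilon > 0$.
\end{assumption}

Three \textit{counts} of the path will be central:
\[
\CO_s = \bm{1}\{\bm{B}_s \neq 0\}, \qquad
\CS_s = \sum_{r=1}^s B_r (1 - B_{r-1}), \qquad
\CN_s = \sum_{r=1}^s B_r .
\]
They record whether the unit has been treated at least once, its number of spells, and its number of treated periods. We also fix a \textit{base period} $b \in \{-L, \dots, 0\}$, whose choice is explained in Section \ref{subsec:mirror}. The sample contains $L + b$ periods before the base period. Let
\[
s_0 = \max\{1, \; t - (L + b)\}.
\]

\begin{definition} \label{def:additive}
Let $C$ be one of the three counts. We call $\varphi$ \textit{$C$-additive} if there are real functions $f_s$ such that, on every participation path,
\begin{equation} \label{eq:additive}
M = \sum_{s=s_0}^t F_s, \qquad F_s = f_s(C_s).
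\end{equation}
\end{definition}

\begin{example}[The \textit{once} and \textit{event} specifications] \label{ex:event}
The indicator $M = \CO_t$ is always $\CO$-additive. For $2 \le g \le t$, the cohort indicator $\bm{1}\{G = g\} = \CO_g - \CO_{g-1}$ is $\CO$-additive if and only if $L + b \ge t - g + 1$. When $s_0 = 1$, $\varphi$ is $\CO$-additive if and only if $M$ is a function of $G$.
\end{example}

\begin{example}[The \textit{spell} specification] \label{ex:spell}
The indicator $\bm{1}\{\CS_t = k\}$ with $k \ge 1$ is always $\CS$-additive. The indicator that the $k$th spell begins in period $g$ equals $\bm{1}\{\CS_g \ge k\} - \bm{1}\{\CS_{g-1} \ge k\}$, and it leads to an event study around the $k$th entry. When $s_0 = 1$, $\varphi$ is $\CS$-additive if and only if $M$ is a linear combination of these entry indicators.
\end{example}

\begin{example}[The \textit{number} specification] \label{ex:number}
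The indicator $\bm{1}\{\CN_t = k\}$ with $1 \le k \le t$ is $\CN$-additive. It is not $\CS$-additive if $t \ge 2$. Indeed, a $\CS$-additive indicator cannot depend on $B_t$ when $B_{t-1} = 1$.
\end{example}

\section{Identification Analysis} \label{sec:identification}

\subsection{Mirror trends and dynamic selection} \label{subsec:mirror}

The parallel trends condition of Yanagi (2023) is
\begin{equation} \label{eq:PT}
\bE[Y_r(0) - Y_{r-1}(0) \mid \bm{D}_T, X] = \bE[Y_r(0) - Y_{r-1}(0) \mid X] \quad \text{for all $r > -L$.}
\end{equation}
We keep only a small part of it.

\begin{assumption}[Mirror trends for the count $C$] \label{as:mirror}
For every $s \in \{1, \dots, T\}$ and all sample periods $r, r'$ with $r + r' = s + b$,
\[
\bE[Y_r(0) - Y_{r'}(0) \mid C_s, X] = \bE[Y_r(0) - Y_{r'}(0) \mid X].
\]
\end{assumption}

Groups defined by $C_s$ may thus drift apart, provided that the gap between them is symmetric about the date $(s+b)/2$. The center of symmetry moves with $s$. The next assumption describes a model of behavior that produces this pattern.

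\begin{assumption}[Reversible selection with memory $p \in \{0, 1, \dots, \infty\}$] \label{as:model}
There is a latent process $(V_r, Z_r)_{r \in \mathbb{Z}}$ with the following properties.
\begin{enumerate}[(i)]
\item In every sample period, $Y_r(0) = \eta_r(X) + V_r + \xi_r$, where the three terms are square integrable and $\bE[\xi_r \mid (Z_j)_{j \in \mathbb{Z}}, X] = 0$.
\item If $p < \infty$, then $Z_r$ is a random map from $\{0,1\}^p$ to $\{0,1\}$, and $B_r = Z_r(B_{r-1}, \dots, B_{r-p})$ for $r \ge 1$. If $p = \infty$, then $Z_r \in \{0,1\}$ and $B_r = Z_r$ for $1 \le r \le G$, while later participation is unrestricted.
\item For every integer $s$, conditional on $X$,
\[
(V_r, Z_r)_{r \in \mathbb{Z}} \overset{d}{=} (V_{s+b-r}, Z_{s+1-r})_{r \in \mathbb{Z}}.
\]
\end{enumerate}
\end{assumption}

The map $Z_r$ lists the choice that the unit would make in period $r$ after each recent history. The term $V_r$ collects the fixed effects and shocks on which choices may depend. The term $\xi_r$ is unrelated to choices and may be nonstationary. Part (iii) is stationarity together with time reversibility, and $b$ aligns the timing of choices with that of outcomes. A model with memory $p$ also has memory $p'$ for each $p' > p$.

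\begin{example}[Forward-looking choice, $b = -1$] \label{ex:discrete}
Given $X$ and a fixed effect $\alpha$, let $(U_r)$ be a stationary reversible process on an arbitrary state space. Let
\[
V_r = v(U_r, \alpha, X), \qquad Z_r = z(U_{r-1}, \nu_r, \alpha, X),
\]
where the $\nu_r$ are IID and independent of $(U, \alpha, X)$. Replacing $U_r$ by $U_{s-1-r}$ and $\nu_r$ by $\nu_{s+1-r}$ verifies part (iii) with $b = -1$.

Every stationary scalar Gaussian process and every stationary birth--death chain is reversible, as is any vector of independent reversible processes (cf.\ Weiss, 1975; Kelly, 1979). When $U$ is Markov, such a rule is optimal in a discounted infinite-horizon problem with bounded, time-invariant payoffs (Blackwell, 1965). Entry and exit costs give $p = 1$. Optimal stopping gives $p = \infty$, where the treatment may change the unit's state and beliefs in any way after entry. Neither $v$, $z$, nor the law of $U$ needs to be known.
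\end{example}

\begin{example}[Entry between interviews, $b = 0$] \label{ex:continuous}
Let $U(\cdot)$ be stationary and reversible in continuous time, and let $V_r = v(U(r), \alpha, X)$. Suppose that entry opportunities are accepted at the points of a Poisson process with intensity $\lambda(U(\cdot), \alpha, X)$, and let $Z_r$ indicate a point in $(r-1, r]$. Replacing $U(\cdot)$ by $U(s - \cdot)$ verifies part (iii) with $b = 0$ and $p = \infty$.
\end{example}

\begin{theorem} \label{thm:mirror}
\begin{enumerate}[(i)]
\item Parallel trends \eqref{eq:PT} implies Assumption \ref{as:mirror} for every count and every $b$.
\item Assumption \ref{as:model} implies Assumption \ref{as:mirror} for $\CO$ with any $p$, for $\CS$ if $p \le 1$, and for $\CN$ if $p = 0$.
\end{enumerate}
\end{theorem}

The least obvious case is $\CS$. Under state dependence, presenting the same shocks in reverse order does not reverse the treatment path, and it can change the number of treated periods. Lemma \ref{lem:reverse} shows that it never changes the number of spells.

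\begin{remark}[Scope] \label{rem:scope}
Assumption \ref{as:model} is substantive. It excludes calendar effects in the choice rule and selection on the level of a random walk. The early periods must precede the availability of the treatment, and $b$ must be known. Stationarity alone would not suffice. For instance, suppose that $B_r = Z_r$ is IID for $r \ge 1$ and $Y_r(0) = Z_r$, so that choices respond to the contemporaneous shock. The data are then equally consistent with $Y_r(0) = 0$ for all $r \ge 1$.

On the other hand, mirror trends is preserved under mixing of unobserved types that have the same mean trend given $X$. Some units may therefore satisfy parallel trends and adopt on any calendar schedule, while others follow Assumption \ref{as:model}.
\end{remark}

\subsection{Identification of ATEM}

Let $m(X) = \bE[Y_t - Y_b \mid S = 1, X]$, and let $\Delta_s = Y_{b-t+s} - Y_b$ for $s_0 \le s \le t$. Each $\Delta_s$ involves only sample periods that precede the availability of the treatment. Define
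\[
\DID = \frac{\bE[M (Y_t - Y_b - m(X))]}{\bE[M]}, \qquad
\PRE = \frac{1}{\bE[M]} \sum_{s=s_0}^{t-1} \bE\big[\Cov(F_s, \Delta_s \mid X)\big],
\]
where the second definition uses the representation \eqref{eq:additive}. The first quantity is the usual outcome regression estimand with base period $b$.

\begin{theorem} \label{thm:identification}
Suppose that Assumptions \ref{as:basic} and \ref{as:mirror} hold and that $\varphi$ is $C$-additive. Then
\[
\ATEM = \DID - \PRE .
\]
\end{theorem}

Under parallel trends, $\PRE = 0$. Hence the corrected estimand is valid under either parallel trends or reversible selection, and the researcher need not know which one holds. If $M$ is a function of $C_t$ alone, there is no correction. In particular, the once-specification estimand of Yanagi (2023) survives dynamic selection, provided that it is computed from the base period $b$.

\medskip
\noindent \textbf{Example \ref{ex:event} (Continued).}
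Without covariates, the effect at event time $k = t - g$ for a cohort $g \ge 2$ is
\begin{align*}
&\bE[Y_t - Y_b \mid G = g] - \bE[Y_t - Y_b \mid G > t] \\
&\qquad - \frac{\Cov(\CO_g, \, Y_{b-k} - Y_b) - \Cov(\CO_{g-1}, \, Y_{b-k-1} - Y_b)}{\bP(G = g)} .
\end{align*}
The number of early periods needed depends on the event time, but not on how late the cohort enters.

\subsection{Which effective treatments are identified}

Let $\mathcal{P}_p$ be the class of data generating processes that satisfy Assumptions \ref{as:basic} and \ref{as:model} with memory $p$ and the given $b$. We say that the ATEM is \textit{identified in} $\mathcal{P}_p$ if any two members with the same distribution of observables have the same ATEM. The following theorem is our second main result.

\begin{theorem} \label{thm:classification}
\begin{enumerate}[(i)]
\item If $p = 0$, the ATEM is identified in $\mathcal{P}_p$ for every $\varphi$. With $M^\dagger = \varphi(B_t, \dots, B_1)$,
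\[
\ATEM = \DID - \bE[(M^\dagger - M) Y_b] / \bE[M].
\]
\item If $p = 1$, the ATEM is identified in $\mathcal{P}_p$ if and only if $\varphi$ is $\CS$-additive.
\item If $2 \le p \le \infty$, the ATEM is identified in $\mathcal{P}_p$ if and only if $\varphi$ is $\CO$-additive.
\end{enumerate}
If the condition in (ii) or (iii) fails, then for every $P \in \mathcal{P}_p$ and $\delta \in (0,1)$, there are two members of $\mathcal{P}_p$ within total variation distance $\delta$ of $P$ that have the same distribution of observables and different ATEMs.
\end{theorem}

Result (i) says that, without state dependence, the selection bias of a path can be read from the units that follow the reversed path. Unlike Theorem \ref{thm:identification}, this formula need not be valid under parallel trends alone.

Result (ii) covers the standard dynamic binary choice model. The effects of first, second, and later entries are all identified, even though earlier spells may have permanent effects. By Example \ref{ex:number}, effects by the number of treated periods are not identified when $t \ge 2$. For the same reason, neither is the effect on the currently treated, $M = B_t$.

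Result (iii) says that a second lag in the choice rule costs as much as leaving behavior after entry unrestricted. It gives a reason for organizing event studies by the first treatment date, as in de Chaisemartin and D'Haultf{\oe}uille (2022). It also shows that the number of early periods required in Example \ref{ex:event} cannot be reduced.

The negative statements concern the classes $\mathcal{P}_p$. Further restrictions, such as a parametric law for the shocks, may identify more.

\section{Estimation and Statistical Inference} \label{sec:estimation}

In addition to $m$, define the nuisance functions
\[
w(X) = \frac{\bE[M \mid X]}{\bE[S \mid X]}, \qquad q_s(X) = \bE[F_s \mid X], \qquad \ell_s(X) = \bE[\Delta_s \mid X],
\]
and collect them in $\gamma$. Let
\[
h(\gamma) = \big(M - w(X) S\big)\big(Y_t - Y_b - m(X)\big) - \sum_{s=s_0}^{t-1} \big(F_s - q_s(X)\big)\big(\Delta_s - \ell_s(X)\big).
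\]
We split the units into a fixed number of folds of comparable size. For each unit $i$, we construct an estimate $\hat\gamma^{(i)}$ from the folds that do not contain $i$, using the same estimate throughout a fold. The estimator is
\[
\widehat{\ATEM} = \sum_{i=1}^N h_i(\hat\gamma^{(i)}) \Big/ \sum_{i=1}^N M_i .
\]
Write $\|\cdot\|$ for the $L^2$ norm over a new observation.

\begin{assumption}[Sampling and first step] \label{as:first}
The units are IID, and $\bE[Y_r^2 \mid X]$ is bounded for each $r$. In each fold, $\hat w$ and $\hat q_s$ are bounded by a fixed constant, all nuisance estimates are consistent in $\|\cdot\|$, and
\[
\|\hat w - w\| \, \|\hat m - m\| + \sum_{s} \|\hat q_s - q_s\| \, \|\hat \ell_s - \ell_s\| = o_{\bP}(N^{-1/2}).
\]
\end{assumption}

\begin{theorem} \label{thm:estimation}
Suppose that the conditions of Theorem \ref{thm:identification} hold.
\begin{enumerate}[(i)]
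\item For any square integrable $\tilde\gamma$ with bounded $\tilde w$ and $\tilde q_s$,
\[
\bE[h(\tilde\gamma)] - \bE[M] \, \ATEM = \bE[S (\tilde w - w)(\tilde m - m)] - \sum_{s=s_0}^{t-1} \bE[(\tilde q_s - q_s)(\tilde \ell_s - \ell_s)].
\]
\item Under Assumption \ref{as:first}, as $N \to \infty$ with $L$ and $T$ fixed,
\[
\sqrt{N}\big(\widehat{\ATEM} - \ATEM\big) = \frac{1}{\sqrt{N}} \sum_{i=1}^N \psi_i + o_{\bP}(1) \overset{d}{\to} \mathrm{Normal}(0, \bE[\psi^2]),
\]
where $\psi = (h(\gamma) - M \cdot \ATEM) / \bE[M]$.
\end{enumerate}
\end{theorem}

Result (i) is double robustness: it is enough to specify correctly one function in each of the pairs $(w, m)$ and $(q_s, \ell_s)$. The expansion in (ii) holds jointly over finitely many choices of $(t, \varphi)$. It therefore supplies the influence functions for multiplier bootstrap bands such as those of Callaway and Sant'Anna (2021).

\section{Testable Implications: Pre-trends Test} \label{sec:testable}

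Each count determines $\CO_s$, so mirror trends for any count implies mirror trends for $\CO$. Let $m_r(X) = \bE[Y_r - Y_b \mid G > r, X]$.

\begin{theorem} \label{thm:testable}
Suppose that Assumption \ref{as:basic} holds and that Assumption \ref{as:mirror} holds for $\CO$.
\begin{enumerate}[(i)]
\item For $1 \le s \le T$ and $b \le r \le s$,
\[
\bE[Y_r - Y_{s+b-r} \mid G > s, X] = m_r(X) - m_{s+b-r}(X).
\]
\item If $L + b \ge T - 1$, the following statements are equivalent.
\begin{enumerate}[(a)]
\item Pre-trends are parallel: for each $r > -L$, on the event $\{G > r\}$,
\[
\bE[Y_r - Y_{r-1} \mid G, X] = \bE[Y_r - Y_{r-1} \mid G > r, X].
\]
\item Trends are parallel: for each $r > -L$,
\[
\bE[Y_r(0) - Y_{r-1}(0) \mid G, X] = \bE[Y_r(0) - Y_{r-1}(0) \mid X].
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Result (i) involves only observed variables and gives a placebo test of mirror trends. Like other placebo tests, it examines a necessary condition. Unlike the usual test, it tolerates an Ashenfelter dip.

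Ghanem, Sant'Anna, and W\"uthrich (2026) show that pre-trends can be uninformative about parallel trends even without structural breaks. Result (ii) gives conditions under which they are fully informative. It is a statement about the population, so concerns about power in finite samples remain (Roth, 2022).

\section{Illustration: Ashenfelter's Dip with Repeated Enrollment} \label{sec:illustration}

Let $V_r \in \{-1, 1\}$ be a stationary Markov chain with $\bE[V_{r+1} \mid V_r] = \rho V_r$, where $0 < \rho < 1$. A worker first enrolls after a bad period, so $Z_r = \bm{1}\{V_{r-1} = -1\}$ and $b = -1$. The program has no effect, and $Y_r = V_r$. Take $L \ge 2$ and consider the effect at $t = g$ for a cohort $g \ge 2$.

Movers have $V_0 = \dots = V_{g-2} = 1$ and $V_{g-1} = -1$. Stayers have $V_0 = \dots = V_{g-1} = 1$. The usual event study estimand, with base period $g - 1$, equals
\[
(1 - \rho) - (\rho - 1) = 2(1 - \rho) > 0.
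\]
Symmetric differencing around the decision date uses the base period $g - 2$ and gives
\[
(-\rho - 1) - (\rho - 1) = -2\rho < 0.
\]
For our estimand, $m = 0$ and $\DID = -2\rho$, while
\[
\PRE = \frac{\bP(G > g - 1)}{\bP(G = g)} \, \bE[V_{-2} - V_{-1} \mid V_0 = 1] = \frac{\rho^2 - \rho}{(1 - \rho)/2} = -2\rho .
\]
At $\rho = 1/2$, the two existing comparisons report effects of $1$ and $-1$, whereas $\DID - \PRE$ equals the true value of zero. The example also shows that mirror trends is strictly weaker than parallel trends.

\section*{References}
\begingroup \small \setlength{\parindent}{0pt} \setlength{\parskip}{3pt}

Ashenfelter, O. and D. Card (1985). Using the longitudinal structure of earnings to estimate the effect of training programs. \textit{Review of Economics and Statistics} 67, 648--660.

Blackwell, D. (1965). Discounted dynamic programming. \textit{Annals of Mathematical Statistics} 36, 226--235.

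Callaway, B. and P. H. C. Sant'Anna (2021). Difference-in-differences with multiple time periods. \textit{Journal of Econometrics} 225, 200--230.

Chab\'e-Ferret, S. (2015). Analysis of the bias of matching and difference-in-difference under alternative earnings and selection processes. \textit{Journal of Econometrics} 185, 110--123.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \textit{Econometrics Journal} 21, C1--C68.

de Chaisemartin, C. and X. D'Haultf{\oe}uille (2022). Difference-in-differences estimators of intertemporal treatment effects. NBER Working Paper 29873.

Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.

Dukes, O., Z. Shahn, J. Robins, and A. Rotnitzky (2026). Difference-in-differences for heterogeneous effects of general treatment strategies accounting for time-varying covariates. arXiv:2610.22113.

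Ghanem, D., P. H. C. Sant'Anna, and K. W\"uthrich (2022). Selection and parallel trends. arXiv:2203.09001.

Ghanem, D., P. H. C. Sant'Anna, and K. W\"uthrich (2026). When should pre-trends be parallel? \textit{AEA Papers and Proceedings} 116, 64--69.

Heckman, J. J. (1978). Longitudinal studies in labor economics: A methodological review. Mimeo, University of Chicago.

Heckman, J. J. and R. Robb (1985). Alternative methods for evaluating the impact of interventions: An overview. \textit{Journal of Econometrics} 30, 239--267.

Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \textit{Journal of Econometrics} 171, 32--44.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Kelly, F. P. (1979). \textit{Reversibility and Stochastic Networks}. Wiley.

Manski, C. F. (2013). Identification of treatment response with social interactions. \textit{Econometrics Journal} 16, S1--S23.

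Marx, P., E. Tamer, and X. Tang (2024). Parallel trends and dynamic choices. \textit{Journal of Political Economy Microeconomics} 2, 129--171.

Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends. \textit{Review of Economic Studies} 90, 2555--2591.

Roth, J. (2022). Pretest with caution: Event-study estimates after testing for parallel trends. \textit{American Economic Review: Insights} 4, 305--322.

Sant'Anna, P. H. C. and J. Zhao (2020). Doubly robust difference-in-differences estimators. \textit{Journal of Econometrics} 219, 101--122.

Wang, Y. and Y. Xu (2026). Design-robust estimators for causal panel analysis. arXiv:2612.19704.

Weiss, G. (1975). Time-reversibility of linear stochastic processes. \textit{Journal of Applied Probability} 12, 831--836.

Yanagi, T. (2023). An effective treatment approach to difference-in-differences with general treatment patterns. arXiv:2212.13226.

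Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.

\endgroup

\appendix

\section{Proofs} \label{sec:proofs}

Let $\dot Y_r = Y_r(0) - \bE[Y_r(0) \mid X]$. Assumption \ref{as:mirror} is equivalent to
\begin{equation} \label{eq:mirror}
\bE[f(C_s) \dot Y_r \mid X] = \bE[f(C_s) \dot Y_{s+b-r} \mid X]
\end{equation}
for all functions $f$, whenever both periods are in the sample.

Let $\mathcal{Z}_p$ be the finite set of maps from $\{0,1\}^p$ to $\{0,1\}$. We regard $\mathcal{Z}_p$ as a subset of $\mathcal{Z}_{p+1}$ by ignoring the last argument, and we write $\mathsf{0}$ and $\mathsf{1}$ for the constant maps. For $z_1, \dots, z_s \in \mathcal{Z}_p$, the \textit{run} $R(z_1, \dots, z_s)$ is the path $(d_1, \dots, d_s)$ defined by
\[
d_j = z_j(d_{j-1}, \dots, d_{j-p}), \qquad d_j = 0 \text{ for } j \le 0 .
\]
Thus $\bm{B}_s = R(Z_1, \dots, Z_s)$ when $p < \infty$. Finally, let $\mathcal{O}_p$ be the linear space of functions on $\mathcal{Z}_p^t$ of the form
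\begin{equation} \label{eq:O}
z \mapsto \sum_{s=s_0}^t g_s\big(R(z_s, z_{s-1}, \dots, z_1)\big),
\end{equation}
where the $g_s$ are arbitrary real functions. Note that the runs in \eqref{eq:O} read the maps backward.

\subsection{Proof of Theorem \ref{thm:mirror}}

\paragraph{Result (i).}
Sum \eqref{eq:PT} over the periods between $r$ and $r'$. Since $C_s$ is a function of $\bm{D}_T$, the claim follows from iterated expectations.

\paragraph{Result (ii).}
In each case $C_s = c(Z_1, \dots, Z_s)$ for a function $c$ that is unchanged when its arguments are reversed. For $\CO$, $c$ indicates that some $Z_j$ prescribes entry after a history of no treatment. For $\CN$ with $p = 0$, $c$ is the sum. For $\CS$ with $p \le 1$, the invariance is Lemma \ref{lem:reverse}. Assumption \ref{as:model}(iii) then gives, for any $f$,
\[
\bE[f(C_s) V_r \mid X] = \bE[f(c(Z_s, \dots, Z_1)) V_{s+b-r} \mid X] = \bE[f(C_s) V_{s+b-r} \mid X].
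\]
Moreover, $\bE[f(C_s) \xi_r \mid X] = 0$ for all $r$. Hence, if $r + r' = s + b$,
\begin{equation} \label{eq:eta}
\bE[Y_r(0) - Y_{r'}(0) \mid C_s, X] = \eta_r(X) - \eta_{r'}(X),
\end{equation}
which does not depend on $C_s$. \qed

\subsection{Proof of Theorem \ref{thm:identification}}

We have $S = \bm{1}\{C_t = 0\}$, and stayers reveal both $Y_t(0)$ and $Y_b(0)$. Assumption \ref{as:mirror} with $(s, r, r') = (t, t, b)$ gives $m(X) = \bE[Y_t(0) - Y_b(0) \mid X]$. Since $Y_b = Y_b(0)$ for every unit,
\begin{equation} \label{eq:decomp}
\bE[M(Y_t - Y_b - m(X))] = \bE[M(Y_t - Y_t(0))] + \bE[M(\dot Y_t - \dot Y_b)].
\end{equation}
For $s_0 \le s \le t$, we have $-L \le b - t + s \le 0$. By \eqref{eq:additive} and \eqref{eq:mirror},
\[
\bE[M(\dot Y_t - \dot Y_b)] = \sum_{s=s_0}^t \bE[F_s(\dot Y_{b-t+s} - \dot Y_b)] = \sum_{s=s_0}^t \bE\big[\Cov(F_s, \Delta_s \mid X)\big].
\]
The last equality holds because $\dot Y_{b-t+s} - \dot Y_b = \Delta_s - \bE[\Delta_s \mid X]$. The term with $s = t$ is zero. Dividing \eqref{eq:decomp} by $\bE[M]$ completes the proof. \qed

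\subsection{Proof of Theorem \ref{thm:classification}}

\paragraph{Result (i).}
Equation \eqref{eq:eta} for $\CO$ gives $m(X) = \eta_t(X) - \eta_b(X)$. Since $M$ is a function of $(Z_j)$, it is orthogonal to $\xi_t$ and $\xi_b$. Therefore
\[
\bE[M] (\DID - \ATEM) = \bE[M(V_t - V_b)].
\]
Assumption \ref{as:model}(iii) with $s = t$ yields $\bE[M V_t] = \bE[M^\dagger V_b]$ and $\bE[M^\dagger \mid X] = \bE[M \mid X]$. The right-hand side thus equals $\bE[(M^\dagger - M) V_b] = \bE[(M^\dagger - M) Y_b]$.

\paragraph{Sufficiency in (ii) and (iii).}
This follows from Theorems \ref{thm:mirror} and \ref{thm:identification}.

\paragraph{Necessity in (ii) and (iii).}
Suppose that the stated condition on $\varphi$ fails. Let $k = \min\{p, 2\}$. By Lemma \ref{lem:span}, $\varphi \circ R \notin \mathcal{O}_k$. Let $\mu$ be the residual from the orthogonal projection of $\varphi \circ R$ on $\mathcal{O}_k$. Then
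\begin{equation} \label{eq:mu}
\sum_{z} \mu(z) o(z) = 0 \quad \text{for all $o \in \mathcal{O}_k$}, \qquad \sum_{z} \mu(z) \varphi(R(z)) \neq 0,
\end{equation}
with sums over $\mathcal{Z}_k^t$. In particular, $\sum_z \mu(z) = 0$. We use $\mu$ to create confounding that leaves no trace in the data.

\medskip
\noindent \textit{Step 1: Construction.}
Let $(Z_j)_{j \in \mathbb{Z}}$ be IID and uniform on $\mathcal{Z}_k$, and generate participation by Assumption \ref{as:model}(ii) with memory $k$. Define
\[
\beta_r(Z) = I_r \big[ \mu(Z_{r-t+1}, \dots, Z_r) + \mu(Z_{r+t-b}, \dots, Z_{r+1-b}) \big],
\]
where $I_r = \bm{1}\{Z_j = \mathsf{0} \text{ for all } r < j \le r - b\}$. The first block is listed forward in time and the second backward. The two blocks and the dates in $I_r$ are disjoint.

Let $n = L + T + 1$, and let $\theta$ be uniform on the residues modulo $n$ and independent of $Z$. Given $(Z, \theta)$, let the $V_r$ be independent signs in $\{-1, 1\}$ with
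\[
\bE[V_r \mid Z, \theta] = \lambda \, \beta_r(Z) \, \bm{1}\{r \equiv \theta\}, \qquad |\lambda| \le \frac{1}{2 \max |\mu|}.
\]
Set $Z'_j = Z_{s+1-j}$. Substitution shows that $\beta_r(Z') = \beta_{s+b-r}(Z)$, because the reflection exchanges the two blocks. Also, $(Z', s + b - \theta)$ has the same law as $(Z, \theta)$. Hence Assumption \ref{as:model}(iii) holds.

\medskip
\noindent \textit{Step 2: Orthogonality.}
Let $r$ be a sample period, and let $d \in \{0,1\}^T$ satisfy $d_j = 0$ for $1 \le j \le r$. This is no restriction if $r \le 0$. We claim that
\begin{equation} \label{eq:orth}
\bE[\beta_r(Z) \bm{1}\{\bm{B}_T = d\}] = 0.
\end{equation}
We treat the two blocks in turn. Denote the arguments of $\mu$ by $z = (z_1, \dots, z_t)$, and condition on all $Z_j$ outside the block. By \eqref{eq:mu}, it suffices to show that $I_r \bm{1}\{\bm{B}_T = d\}$ belongs to $\mathcal{O}_k$ as a function of $z$.

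Consider the first block. If $r \le 0$, this function is constant. If $r \ge 1$, it is a constant times the indicator that each of the last $\min\{r, t\}$ maps in $z$ takes the value 0 at the zero history. That event says that the first $\min\{r, t\}$ entries of $R(z_t, \dots, z_1)$ vanish, so the function is in $\mathcal{O}_k$.

Consider the second block, and let $s = \min\{t, r + t - b\}$. If $s \le 0$, the block precedes period 1 and the function is constant. Otherwise $s \ge s_0$, because $r \ge -L$, and the maps of the block dated 1 or later are $z_s, \dots, z_1$ in chronological order. The function vanishes unless $I_r = 1$ and $G > r$, and these events do not involve $z$. On these events, the unit is untreated until $z_s$ is applied. Its participation during the block is then $R(z_s, \dots, z_1)$. Its later participation is determined by this run and the maps outside the block. Hence the function is in $\mathcal{O}_k$, which proves \eqref{eq:orth}.

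\medskip
\noindent \textit{Step 3: Observational equivalence.}
Fix $P \in \mathcal{P}_p$, with time effects $\eta_r$. Let $V'_r$ be fair signs, independent of each other and of everything else. Define $Q_\lambda$ as follows. Draw $X$ independently from its law under $P$, and let $D_r$ be a fixed nonzero value when $B_r = 1$. Set $Y_r(0) = \eta_r(X) + V_r$. Under any path with some treatment by period $r$, let the outcome be $\eta_r(X) + V'_r$, and under any other path let it be $Y_r(0)$. Then $Q_\lambda \in \mathcal{P}_k \subseteq \mathcal{P}_p$.

Let $W_r = Y_r - \eta_r(X)$ and $W = (W_{-L}, \dots, W_T)$. Exactly one sample period is congruent to $\theta$. Hence, for every $u \in \{-1, 1\}^n$,
\[
Q_\lambda(\bm{B}_T = d, W = u) = 2^{-n} \Big\{ \bP(\bm{B}_T = d) + \frac{\lambda}{n} \sum_{r} u_r \, \bE[\beta_r(Z) \bm{1}\{\bm{B}_T = d\}] \Big\},
\]
where the sum is over the sample periods $r$ such that $d_j = 0$ for $1 \le j \le r$. By \eqref{eq:orth}, the distribution of observables does not depend on $\lambda$.

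\medskip
\noindent \textit{Step 4: The ATEM varies.}
Movers have been treated by period $t$. The second block of $\beta_t$ is independent of $(M, I_t)$ and contributes zero mean. Thus, under $Q_\lambda$,
\[
\bE[M(Y_t - Y_t(0))] = -\bE[M V_t] = -\frac{\lambda}{n} \, \bP(I_t = 1) \, |\mathcal{Z}_k|^{-t} \sum_z \mu(z) \varphi(R(z)).
\]
By \eqref{eq:mu}, this is nonzero when $\lambda \neq 0$.

Finally, let $P_\lambda = (1 - \delta) P + \delta Q_\lambda$. The two components have the same law of $X$ and the same $\eta_r$, so the mixture satisfies Assumptions \ref{as:basic} and \ref{as:model}. Both $P_0$ and $P_\lambda$ lie within distance $\delta$ of $P$. They have the same distribution of observables and different ATEMs. \qed

\subsection{Proof of Theorem \ref{thm:estimation}}

\paragraph{Result (i).}
We use $\bE[S(Y_t - Y_b - m) \mid X] = 0$ and $\bE[M \mid X] = w \, \bE[S \mid X]$. These give
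\[
\bE[(M - \tilde w S)(Y_t - Y_b - \tilde m)] = \bE[M(Y_t - Y_b - m)] + \bE[S(\tilde w - w)(\tilde m - m)].
\]
Similarly,
\[
\bE[(F_s - \tilde q_s)(\Delta_s - \tilde \ell_s)] = \bE[\Cov(F_s, \Delta_s \mid X)] + \bE[(\tilde q_s - q_s)(\tilde \ell_s - \ell_s)].
\]
The claim follows from Theorem \ref{thm:identification}.

\paragraph{Result (ii).}
Fix a fold and condition on the other folds. Replacing $\gamma$ by $\hat\gamma$ changes the first product in $h$ by
\[
-(\hat w - w) S (Y_t - Y_b - m) - (M - \hat w S)(\hat m - m).
\]
The $L^2$ norm of this change is at most a constant times $\|\hat w - w\| + \|\hat m - m\|$, because $\hat w$ and the conditional second moments are bounded. The other products are handled in the same way, so $\|h(\hat\gamma) - h(\gamma)\| = o_{\bP}(1)$.

By result (i) and the Cauchy--Schwarz inequality, the conditional mean of $h(\hat\gamma) - h(\gamma)$ is $o_{\bP}(N^{-1/2})$. Chebyshev's inequality then shows that its average over the fold is $o_{\bP}(N^{-1/2})$. Summing over folds,
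\[
\widehat{\ATEM} - \ATEM = \frac{N^{-1} \sum_i (h_i(\gamma) - M_i \cdot \ATEM) + o_{\bP}(N^{-1/2})}{N^{-1} \sum_i M_i}.
\]
The summands in the numerator have mean zero and finite variance. The central limit theorem and Slutsky's theorem complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:testable}}

\paragraph{Result (i).}
We have $m_r(X) = \bE[Y_r(0) - Y_b(0) \mid X]$. This is immediate for $r \le 0$, and it follows from Assumption \ref{as:mirror} with $s = r$ for $r \ge 1$. Both $r$ and $s + b - r$ are at most $s$, so both outcomes are untreated on $\{G > s\}$. Another application of Assumption \ref{as:mirror} gives the claim.

\paragraph{Result (ii).}
Statement (b) implies (a) by Assumption \ref{as:basic}(i). Conversely, assume (a), and let
\[
a(s, r) = \bE[\dot Y_r \bm{1}\{G > s\} \mid X], \qquad 1 \le s \le T .
\]
We show that $a(s, r) = a(s, 0)$ for all $s$ and $r$.

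For $r \le 0$, the event $\{G > r\}$ is certain, and the equality follows from (a). For $r \ge s$, we have $-L \le s + b - r \le 0$, so \eqref{eq:mirror} gives
\[
a(s, r) = a(s, s + b - r) = a(s, 0).
\]
For $1 \le r < s$, we use induction on $r$. Suppose that $a(s', r - 1) = a(s', 0)$ for all $s'$. Then $a(r, r) - a(r, r - 1) = 0$, that is, $\bE[\dot Y_r - \dot Y_{r-1} \mid G > r, X] = 0$. By (a), $\bE[\dot Y_r - \dot Y_{r-1} \mid G, X] = 0$ on $\{G > r\}$. Hence $a(s, r) = a(s, r - 1) = a(s, 0)$ for $s > r$.

It follows that $\bE[(\dot Y_r - \dot Y_{r-1}) \bm{1}\{G > s\} \mid X] = 0$ for $1 \le s \le T$. The same holds for $s = 0$ by the definition of $\dot Y_r$. Differencing in $s$ yields (b). \qed

\section{Lemmas} \label{sec:lemmas}

Let $\sigma(d)$ denote the number of spells, that is, of maximal blocks of ones, in a binary path $d$.

\begin{lemma} \label{lem:reverse}
For all $z_1, \dots, z_s \in \mathcal{Z}_1$, we have $\sigma(R(z_1, \dots, z_s)) = \sigma(R(z_s, \dots, z_1))$.
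\end{lemma}

\begin{proof}
For $z \in \mathcal{Z}_1$, let $a = z(0)$ and $c = 1 - z(1)$. Define
\[
A_z = \begin{pmatrix} 1 - a & 2a \\ c & 1 - c \end{pmatrix}, \qquad
H = \begin{pmatrix} -1 & 2 \\ 2 & -2 \end{pmatrix}, \qquad
e = \begin{pmatrix} 1 \\ 0 \end{pmatrix}, \qquad
\iota = \begin{pmatrix} 1 \\ 1 \end{pmatrix}.
\]
The matrix $A_z$ is the transition matrix of $z$, with weight 2 on the transition from 0 to 1. Hence $e^\top A_{z_1} \cdots A_{z_s} \iota = 2^{\sigma(R(z_1, \dots, z_s))}$.

Both off-diagonal entries of $H A_z$ equal $2(1 - a - c)$, so $H A_z = A_z^\top H$. Since $H \iota = e$,
\[
e^\top A_{z_1} \cdots A_{z_s} \iota = \iota^\top H A_{z_1} \cdots A_{z_s} \iota = \iota^\top A_{z_1}^\top \cdots A_{z_s}^\top H \iota = e^\top A_{z_s} \cdots A_{z_1} \iota . \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:meet}
Suppose that $\chi(R(z_1, \dots, z_s)) = g(R(z_s, \dots, z_1))$ for all $z \in \mathcal{Z}_1^s$. Then $\chi(d)$ depends only on $\sigma(d)$.
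\end{lemma}

\begin{proof}
Taking each $z_j$ to be the constant map with value $d_j$ gives $\chi(d) = g(d_s, \dots, d_1)$ for all $d$. Put $d_0 = d_{s+1} = 0$, and let
\[
J(d) = \{1 \le j \le s + 1 : d_j \neq d_{j-1}\}.
\]
This set of switching dates determines $d$ and has $2\sigma(d)$ elements.

Suppose that $j \notin J(d)$ and $j + 1 \in J(d)$ for some $j \ge 1$. In the sequence of constant maps for $d$, replace the $j$th map by the identity. The forward run is still $d$, because $d_j = d_{j-1}$. The backward run is the reverse of the path $d'$ obtained by replacing $d_j$ with $d_{j+1}$. Thus $\chi(d) = \chi(d')$, and $J(d')$ is $J(d)$ with $j + 1$ moved to $j$.

Finitely many such moves lead to $J = \{1, \dots, 2\sigma(d)\}$, which depends only on $\sigma(d)$.
\end{proof}

\begin{lemma} \label{lem:span}
Let $1 \le s_0 \le t$ and $\varphi: \{0,1\}^t \to \mathbb{R}$. If $\varphi \circ R \in \mathcal{O}_1$, then $\varphi$ has the form \eqref{eq:additive} with $C = \CS$. If $\varphi \circ R \in \mathcal{O}_2$, then it has that form with $C = \CO$.
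\end{lemma}

\begin{proof}
Let $p \in \{1, 2\}$, and write $\varphi \circ R$ as in \eqref{eq:O}. For $d \in \{0,1\}^{t-1}$, put $\Gamma(d) = \varphi(d, 1) - \varphi(d, 0)$.

The function \eqref{eq:O} depends on $z_t$ only through its value at the zero history. Let $z_1, \dots, z_{t-1}$ be the constant maps that produce $d$. Compare $z_t = \mathsf{0}$ with the map that equals 1 at every nonzero history and 0 at the zero history. This shows that
\begin{equation} \label{eq:last}
\Gamma(d) = 0 \quad \text{if one of the last $p$ entries of $d$ equals 1.}
\end{equation}
We proceed by induction on $t - s_0$.

\medskip
\noindent \textit{The case $t = s_0$.}
Restricting the maps to $\mathcal{Z}_1$ and applying Lemma \ref{lem:meet} gives $\varphi = f \circ \sigma$ for some $f$. This is the claim for $p = 1$. For $p = 2$, suppose that $k \ge 1$ and that $k + 1$ spells are attainable, so that $2k \le t - 1$. Some $d \in \{0,1\}^{t-1}$ has $k$ spells and ends in $(1, 0)$. Then \eqref{eq:last} gives $f(k + 1) = f(k)$. Hence $\varphi$ is a function of $\CO_t$.

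\medskip
\noindent \textit{The case $t > s_0$.}
Set $z_t = \mathsf{0}$. Since $R(\mathsf{0}, z_{t-1}, \dots, z_1) = (0, R(z_{t-1}, \dots, z_1))$, the function $\varphi(\cdot, 0)$ satisfies the hypothesis with $t - 1$ in place of $t$. By induction, it has the required form with $s_0 \le s \le t - 1$.

Next, set $z_{t-1} = \mathsf{0}$ and take $z_1, \dots, z_{t-2} \in \mathcal{Z}_1$. Subtracting the identity \eqref{eq:O} at $z_t = \mathsf{0}$ from the identity at $z_t = \mathsf{1}$ gives
\[
\Gamma\big(R(z_1, \dots, z_{t-2}), 0\big) = g_t\big(1, 0, R(z_{t-2}, \dots, z_1)\big) - g_t\big(0, 0, R(z_{t-2}, \dots, z_1)\big).
\]
By Lemma \ref{lem:meet}, or trivially if $t = 2$, there is a function $c$ such that $\Gamma(d) = c(\sigma(d))$ for all $d$ ending in 0. By \eqref{eq:last}, $\Gamma(d) = 0$ for all $d$ ending in 1. Therefore, on every path,
\[
\varphi(\bm{B}_t) = \varphi(\bm{B}_{t-1}, 0) + B_t (1 - B_{t-1}) \, c(\CS_{t-1}).
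\]
The last term equals $\Phi(\CS_t) - \Phi(\CS_{t-1})$, where $\Phi(k) = \sum_{j=0}^{k-1} c(j)$. As $t - 1 \ge s_0$, this proves the claim for $p = 1$.

For $p = 2$, every $k \ge 1$ attained by a path ending in 0 is also attained by a path ending in $(1, 0)$. Thus $c(k) = 0$ by \eqref{eq:last}. The last term then equals $c(0)(\CO_t - \CO_{t-1})$, which completes the induction.
\end{proof}

\end{document}
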